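\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\mf}{m_{\mathrm{faithful}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\mathbf{e}}
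\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[A central filtration and the faithful dimension]
{A central filtration and a short proof of polynomiality of the faithful dimension of $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a nilpotent Lie ring with finitely generated additive group, and let $\GG_q$ be the $p$-group that the Lazard correspondence attaches to $\g\otimes_\Z\F_q$, where $q=p^f$. Bardestani, Mallahi-Karai and Salmasian proved that the least dimension of a faithful representation of $\GG_p$ is a polynomial in $p$ on each of finitely many Frobenius sets of primes, and they proved a companion theorem for fixed $p$ and varying $f$. We give one short proof of both theorems. It rests on a formula which exhibits the coefficients of the polynomial as the dimensions of the layers of a filtration of the centre. The proof uses neither the Kirillov correspondence nor the theorems of Rado--Horn, Dwork and Skolem--Mahler--Lech, and the case of Ax's theorem that is needed is proved directly from the Lang--Weil estimate.
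\end{abstract}

\maketitle

\section{Introduction}

The \emph{faithful dimension} $\mf(\G)$ of a finite group $\G$ is the least $n$ for which $\G$ is isomorphic to a subgroup of $\mathrm{GL}_n(\C)$. For $p$-groups it coincides with the essential dimension over $\C$, by a theorem of Karpenko and Merkurjev~\cite{KM}.

In natural families of $p$-groups this number tends to be a polynomial in $p$. For example, the unitriangular group of size $k\geq 3$ over $\F_p$, with $p$ odd, has faithful dimension $p^{k-2}$~\cite{BMS16}. Bardestani, Mallahi-Karai and Salmasian~\cite{BMS19} found the general statement behind such examples. For the groups $\exp(\g\otimes_\Z\F_q)$ coming from a fixed nilpotent Lie ring $\g$, with $q=p^f$, the faithful dimension has the form $fg(q)$, where the polynomial $g$ is selected from a finite list by arithmetic conditions. They allowed either $p$ or $f$ to vary. In later work with Rumiantsau~\cite{BMRS} they allowed both to vary at once.

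Both papers depend on \cite[Theorem 5.3]{BMS19}, which writes the faithful dimension as a minimum over tuples of vectors in general position. That theorem is obtained from Kirillov's parametrization of the irreducible representations, a commutator matrix built from adapted bases, and the Rado--Horn theorem. The polynomial is then found by ordering all candidates and taking the first one for which an associated variety has a rational point. The existence of such points is controlled by theorems of Ax~\cite{Ax67,Ax68} or, for fixed $p$ in \cite{BMS19}, by the theorems of Dwork and Skolem--Mahler--Lech. Since the polynomial appears only as the outcome of a search, it is natural to ask for a direct description.

\begin{problem}\label{prob}
What do the coefficients of $g(T)$ count?
\end{problem}

Answering this question removes most of the proof. We show that the coefficient of $T^k$ is $\dim_{\F_q}Z_k/Z_{k+1}$, where $Z_k$ consists of the central elements killed by every linear functional $\lambda$ for which the form $\lambda([x,y])$ has rank less than $2k$ (Theorem~\ref{thm:formula}). This simplifies the argument in three ways.
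\begin{enumerate}
\item[1)] The irreducible representations need not be classified. One induced representation and one index estimate suffice (Lemma~\ref{lem:reps}).
\item[2)] An $\F_p$-basis never has to be split into $\F_q$-bases, which was the role of the Rado--Horn theorem. The factor $f$ comes from counting the elements of $Z_k$.
\item[3)] Candidate polynomials need not be compared, and $\g$ needs no adapted basis. Each coefficient is a difference of two ranks, and these can be read from any presentation of $\g$, with or without torsion.
\end{enumerate}
A single Noetherian induction (Proposition~\ref{prop:points}) then handles $p$ and $f$ together. The outside results used are the four textbook facts stated in Section~\ref{sec:prelim}.

Several of the ideas are borrowed. Filtering the centre and summing by parts is the method of Meyer and Reichstein~\cite[Theorem 1.2]{MR}, who treat arbitrary $p$-groups using commutator subgroups of subgroups of given index. Theorem~\ref{thm:formula} is an $\F_q$-linear counterpart of their formula. Lemma~\ref{lem:pol} is the classical existence of polarizations, and Lemma~\ref{lem:reps} is an elementary fragment of the orbit method~\cite{Kirillov,BS}. Proposition~\ref{prop:points} is due to Ax~\cite[Theorem 11]{Ax68}, and the reduction to geometrically integral varieties by which we prove it is standard; compare \cite{vdD} and \cite[Section 7.2]{SerreNX}. Our contribution is the formula of Theorem~\ref{thm:formula} and the short route to polynomiality that it provides.

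\section{Main results}\label{sec:main}

We first fix notation. Throughout, $\g$ is a nilpotent $\Z$-Lie algebra of class $c$ whose additive group is finitely generated. For a prime power $q=p^f$ put $\g_q:=\g\otimes_\Z\F_q$. When $p>c$, the Campbell--Baker--Hausdorff product $x*y=x+y+\frac12[x,y]+\cdots$ makes the set $\g_q$ into a $p$-group $\GG_q:=\exp(\g_q)$.

\subsection{Polynomiality}
The following example, taken from \cite[Examples 2.2 and 2.6]{BMS19}, shows that more than one polynomial may be needed.

\begin{example}[Binary quadratic form]\label{ex:quad}
Let $\g$ have $\Z$-basis $v_1,\dots,v_6$, where the only non-zero brackets $[v_i,v_j]$ with $i<j$ are $[v_1,v_2]=[v_3,v_4]=v_5$ and $[v_1,v_4]=[v_2,v_3]=v_6$. For odd $q$, the faithful dimension of $\GG_q$ is $2fq$ if $T^2+1$ has a root in $\F_q$, and $2fq^2$ otherwise. We check this in Section~\ref{sec:example}.
\end{example}

For $h\in\Z[T]$ let
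\[
\W_h:=\{q \text{ a prime power}: h \text{ has a root in }\F_q\},
\]
and let $\V_h$ be the set of primes in $\W_h$. Constant polynomials are allowed, so that $\W_N=\{p^f: p\mid N\}$ for $N\in\Z$. A \emph{Frobenius set} is a set of primes obtained from the sets $\V_h$ by finitely many Boolean operations. Finite sets of primes are Frobenius sets, since they have the form $\V_N$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 2.5]{BMS19}}]\label{thm:primes}
The primes $p>c$ can be partitioned into Frobenius sets $\mathscr P_1,\dots,\mathscr P_s$ in such a way that, for suitable $g_1,\dots,g_s\in\Z_{\geq0}[T]$,
\[
\mf(\GG_p)=g_i(p)\quad\text{whenever } p\in\mathscr P_i .
\]
The sets and the polynomials depend on $\g$ alone.
\end{theorem}

Its companion is \cite[Theorem 2.7]{BMS19}, where $p$ is required to exceed a further constant depending on $\g$. By an arithmetic progression we mean a set $\{a,a+b,a+2b,\dots\}$ with $a,b\in\N=\{1,2,\dots\}$.

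\begin{theorem}\label{thm:powers}
Fix any prime $p>c$. Then $\N$ can be partitioned into sets $\mathscr A_1,\dots,\mathscr A_s$, each consisting of a finite set together with finitely many arithmetic progressions, in such a way that, for suitable $g_1,\dots,g_s\in\Z_{\geq0}[T]$,
\[
\mf(\GG_{p^f})=fg_i(p^f)\quad\text{whenever } f\in\mathscr A_i .
\]
\end{theorem}

We obtain both theorems by restricting one statement. Let $\B$ be the Boolean algebra of sets of prime powers generated by the finite sets and the sets $\W_h$.

\begin{theorem}\label{thm:uniform}
The set $\{p^f:p>c,\ f\geq1\}$ can be partitioned into sets $\mathscr Q_1,\dots,\mathscr Q_s\in\B$ in such a way that, for suitable $g_1,\dots,g_s\in\Z_{\geq0}[T]$,
\[
\mf(\GG_q)=fg_i(q)\quad\text{whenever } q=p^f\in\mathscr Q_i .
\]
\end{theorem}

Theorem~\ref{thm:uniform} is a form of \cite[Theorem 1.1]{BMRS} that covers all $p>c$; see Remark~\ref{rem:product}.

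\subsection{Pattern groups}
The same formula gives a brief proof of the other general result of \cite{BMS19}. Given a partial order $\prec$ on $\{1,\dots,n\}$, let $\g_\prec\subseteq\mathfrak{gl}(n,\Z)$ be spanned by the matrix units $\e_{ij}$ with $i\prec j$. Its nilpotency class is the largest $c$ for which there is a chain $i_0\prec\dots\prec i_c$. A pair $i\prec j$ is \emph{extreme} if $i$ is minimal and $j$ is maximal. Put $\alpha(i,j):=\#\{t:i\prec t\prec j\}$.

\begin{theorem}[{\cite[Theorem 2.10]{BMS19}}]\label{thm:pattern}
For $\g=\g_\prec$ and $p>c$ we have $\mf(\GG_q)=f\sum q^{\alpha(i,j)}$, where the sum runs over the extreme pairs.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

This section lists the results that we quote.

\subsection*{Notation}
Representations are complex and finite-dimensional. We write $\ZZ(\cdot)$ for the centre of a group or a Lie algebra, and $V^*$ for the dual of a finite-dimensional $\F_q$-vector space $V$. Fix a non-trivial additive character $\psi:\F_q\to\C^\times$. Its values are $p$th roots of unity. The homomorphism $\lambda\mapsto\psi\circ\lambda$ is injective on $V^*$, so by counting it yields every additive character of $V$.

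\subsection{Finite $p$-groups and the Lazard correspondence}
A non-trivial normal subgroup of a finite $p$-group meets the centre non-trivially. Hence a representation is faithful as soon as it is faithful on the centre. We also use the following.

\begin{enumerate}
\item[(F1)] Every irreducible representation of a finite $p$-group is induced from a one-dimensional representation of a subgroup \cite[Section 8.5]{SerreRep}.
\item[(F2)] Let $\fl$ be a finite nilpotent Lie algebra over $\F_q$ of class less than $p$, and let $\G=\exp(\fl)$, with the same underlying set. Then $\ZZ(\G)=\ZZ(\fl)$, and the subgroups of $\G$ are exactly the Lie subrings of $\fl$. For a subgroup $H$, the group homomorphisms $H\to\C^\times$ are exactly the additive characters of $H$ that are trivial on all Lie brackets $[x,y]$ with $x,y\in H$.
\end{enumerate}
Fact (F2) is part of the Lazard correspondence, and follows from the Campbell--Baker--Hausdorff formula and its inverse; see \cite[Chapters 9 and 10]{Khukhro}.

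\subsection{Points over finite fields}
Let $\pi:U\to S$ be a morphism between schemes of finite type over $\Z$.
\begin{enumerate}
\item[(F3)] (Bertini--Noether) If $S$ is integral and the generic fibre of $\pi$ is geometrically integral, then so are all fibres over some non-empty open subset of $S$ \cite[Th\'eor\`eme 9.7.7]{EGA}.
\item[(F4)] (Lang--Weil) If all fibres of $\pi$ are geometrically integral, then $U(\F_q)\to S(\F_q)$ is surjective for all but finitely many prime powers $q$; see \cite{LW} and \cite[Theorem 7.7.1]{Poonen}.
\end{enumerate}

\section{The central filtration of a nilpotent Lie algebra}\label{sec:filtration}

Let $\fl$ and $\G=\exp(\fl)$ be as in (F2). For $\lambda\in\fl^*$, let $2r(\lambda)$ be the rank of the alternating form $(x,y)\mapsto\lambda([x,y])$, and let $\fr_\lambda$ be its radical. For $k\geq0$ define the $\F_q$-subspace
\[
Z_k:=\{z\in\ZZ(\fl):\ \lambda(z)=0\text{ for all }\lambda\in\fl^*\text{ with }r(\lambda)<k\}.
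\]
Then $\ZZ(\fl)=Z_0\supseteq Z_1\supseteq\cdots$, and $Z_k=0$ for $k>\dim\fl$.

\begin{theorem}\label{thm:formula}
With $a_k:=\dim_{\F_q}Z_k/Z_{k+1}$ we have
\[
\mf(\G)=f\sum_{k\geq0}a_kq^k .
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:formula}}

\begin{lemma}\label{lem:pol}
For each $\lambda\in\fl^*$ there is an $\F_q$-subalgebra $\fh\supseteq\ZZ(\fl)$ of codimension $r(\lambda)$ with $\lambda([\fh,\fh])=0$.
\end{lemma}

\begin{proof}
We use induction on $r(\lambda)$. If $r(\lambda)=0$, take $\fh=\fl$. Otherwise $\fr_\lambda$, which is a subalgebra by the Jacobi identity, lies in a maximal proper subalgebra $\fm$. Take $x\notin\fm$ from the last term of the lower central series that is not contained in $\fm$. Then $[x,\fl]\subseteq\fm$, so $\fm+\F_qx$ is a subalgebra and must equal $\fl$. Thus $\fm/\fr_\lambda$ is a hyperplane in the symplectic space $\fl/\fr_\lambda$, and therefore $r(\lambda|_\fm)=r(\lambda)-1$. Since $\ZZ(\fl)\subseteq\fr_\lambda\subseteq\fm$, we have $\ZZ(\fl)\subseteq\ZZ(\fm)$. Now apply the induction hypothesis to $\fm$ and $\lambda|_\fm$.
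\end{proof}

We say that a representation of $\G$ has \emph{type} $\lambda\in\fl^*$ if every $z\in\ZZ(\fl)$ acts as the scalar $\psi(\lambda(z))$.

\begin{lemma}\label{lem:reps}
\leavevmode
\begin{enumerate}
\item[(a)] For each $\lambda\in\fl^*$ there is a representation of type $\lambda$ and dimension $q^{r(\lambda)}$.
\item[(b)] Each irreducible representation $\rho$ has type $\lambda$ for some $\lambda$ with $q^{r(\lambda)}\leq\dim\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\fh$ from Lemma~\ref{lem:pol}. By (F2) it is a subgroup of index $q^{r(\lambda)}$ containing the centre, and $\psi\circ\lambda$ restricts to a one-dimensional representation of it. Induce this representation to $\G$.

(b) By (F1), $\rho$ is induced from some $\chi:H\to\C^\times$. Its space is a direct sum of lines which $\G$ permutes as it permutes $\G/H$. A central element $z$ acts as a scalar by Schur's lemma, so it preserves these lines. Hence $z\in H$, and the scalar is $\chi(z)$. By (F2), $\chi$ is an additive character of $H$, so it extends to an additive character $\psi\circ\lambda$ of $\fl$. Thus $\rho$ has type $\lambda$.

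The abelian group $V=\fl/\fr_\lambda$ has order $q^{2r(\lambda)}$. The pairing $\psi(\lambda([x,y]))$ on $V$ is perfect, because for $x\notin\fr_\lambda$ the map $y\mapsto\lambda([x,y])$ is onto $\F_q$. By (F2), the image $\overline H$ of $H$ in $V$ lies in its own annihilator, which has order $|V|/|\overline H|$. Hence $|\overline H|\leq q^{r(\lambda)}$, and $\dim\rho=|\fl|/|H|\geq|V|/|\overline H|\geq q^{r(\lambda)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
\emph{Upper bound.} The functionals $\lambda$ with $r(\lambda)\leq k$ cut out $Z_{k+1}$ inside $Z_k$, so some $a_k$ of them already do so. Multiply each of these by the elements $\omega_1,\dots,\omega_f$ of an $\F_p$-basis of $\F_q$. This does not change $r$, so Lemma~\ref{lem:reps}(a) gives $fa_k$ representations, of types $\omega_j\lambda$ and of dimension at most $q^k$. If $z\in Z_k\setminus Z_{k+1}$, then $\lambda(z)\neq0$ for one of the chosen $\lambda$. The elements $\omega_j\lambda(z)$ then generate $\F_q$ additively, so $\psi(\omega_j\lambda(z))\neq1$ for some $j$. The direct sum of these representations over all $k$ is therefore faithful on the centre, hence faithful. Its dimension is at most $f\sum_ka_kq^k$.

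\emph{Lower bound.} Let $\rho=\bigoplus_i\rho_i$ be faithful, with each $\rho_i$ irreducible, and choose $\lambda_i$ for $\rho_i$ as in Lemma~\ref{lem:reps}(b). Let $n_k$ be the number of indices $i$ with $r(\lambda_i)\geq k$. The group $Z_k$ acts on each of these $n_k$ summands through scalar $p$th roots of unity, and it acts trivially on the others. Faithfulness forces $|Z_k|\leq p^{n_k}$, that is,
\[
n_k\geq f\dim_{\F_q}Z_k=f\sum_{j\geq k}a_j .
\]
Put $w_0=1$ and $w_k=q^k-q^{k-1}$ for $k\geq1$, so that $w_k>0$ and $q^j=w_0+\dots+w_j$. Then
\[
\dim\rho\ \geq\ \sum_iq^{r(\lambda_i)}=\sum_{k\geq0}w_kn_k
\ \geq\ f\sum_{k\geq0}w_k\sum_{j\geq k}a_j=f\sum_{j\geq0}a_jq^j.\qedhere
\]
\end{proof}

The next two subsections illustrate the formula and are not used in Section~\ref{sec:proofs}.

\subsection{Details for Example~\ref{ex:quad}}\label{sec:example}
The centre of $\g_q$ is spanned by $v_5$ and $v_6$. Put $(x,y)=(\lambda(v_5),\lambda(v_6))$. The Pfaffian of the form $\lambda([\cdot,\cdot])$ on $v_1,\dots,v_4$ is $x^2+y^2$. So for $(x,y)\neq(0,0)$ we have $r(\lambda)=1$ if $x^2+y^2=0$, and $r(\lambda)=2$ otherwise. In particular $Z_1=Z_0$ and $Z_3=0$. If $-1$ is a square in $\F_q$, the solutions of $x^2+y^2=0$ span $\F_q^2$, so $Z_2=0$ and $a_1=2$. Otherwise $Z_2=Z_0$ and $a_2=2$.

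\subsection{Proof of Theorem~\ref{thm:pattern}}
If $t\prec i\prec j$, the $(t,j)$ entry of $[\e_{ti},z]$ is $z_{ij}$. If $i\prec j\prec t$, so is the $(i,t)$ entry of $[z,\e_{jt}]$. Hence central elements are supported on extreme pairs. Conversely, $\e_{ij}$ is central when $(i,j)$ is extreme.

Fix an extreme pair $(i,j)$. The only non-zero brackets among the $2\alpha(i,j)$ elements $\e_{it},\e_{tj}$ with $i\prec t\prec j$ are $[\e_{it},\e_{tj}]=-[\e_{tj},\e_{it}]=\e_{ij}$. So $\lambda(\e_{ij})\neq0$ implies $r(\lambda)\geq\alpha(i,j)$. Equality holds for $\lambda(x)=x_{ij}$, since then $\lambda([x,y])=\sum_{i\prec t\prec j}(x_{it}y_{tj}-y_{it}x_{tj})$. Therefore $Z_k$ is spanned by the $\e_{ij}$ with $(i,j)$ extreme and $\alpha(i,j)\geq k$, and Theorem~\ref{thm:formula} gives the result.\qed

\section{Proofs of Theorems~\ref{thm:primes}, \ref{thm:powers} and \ref{thm:uniform}}\label{sec:proofs}

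It remains to see how the numbers $a_k$ for $\fl=\g_q$ vary with $q$. For a scheme $X$ of finite type over $\Z$, put $\Sigma(X):=\{q:X(\F_q)\neq\emptyset\}$.

\begin{proposition}[Ax]\label{prop:points}
The set $\Sigma(X)$ belongs to $\B$.
\end{proposition}

\begin{proof}
We may assume that $X$ is reduced and non-empty. For open $U\subseteq X$ we have $\Sigma(X)=\Sigma(U)\cup\Sigma(X\setminus U)$. By Noetherian induction it is therefore enough to find one non-empty open $U$ with $\Sigma(U)\in\B$.

Start with an open $U=\Spec A$ such that $A$ is a domain. Let $E$ be the fraction field of $A$, and let $K$ be the algebraic closure of the prime field in $E$. Since $E$ is finitely generated, $K$ is a finite field or a number field. Choose a generator $\theta$ of $K$ over the prime field that is integral over $\Z$. After inverting one element of $A$ we may assume that $\theta\in A$. As $K$ is perfect and algebraically closed in $E$, the extension $E/K$ is regular, which means that $E\otimes_K\overline K$ is a domain. The generic fibre of $U\to\Spec\Z[\theta]$ is the spectrum of a $K$-subalgebra of $E$, so it is geometrically integral.

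Suppose that $K$ is finite, of characteristic $\ell$. Then $\Z[\theta]=K\cong\Z[T]/(\ell,h)$ for some $h\in\Z[T]$, and the generic fibre is the only fibre. By (F4), $\Sigma(U)$ differs by a finite set from $\Sigma(\Spec K)=\W_h\cap\W_\ell$.

Suppose that $K$ is a number field. Then $\Z[\theta]\cong\Z[T]/(h)$, where $h$ is the minimal polynomial of $\theta$. Every non-zero ideal of this ring contains a positive integer. So by (F3) there is $N\geq1$ such that all fibres over $S=\Spec\Z[\theta,1/N]$ are geometrically integral. Replace $A$ by $A[1/N]$. By (F4), $\Sigma(U)$ now differs by a finite set from $\Sigma(S)=\W_h\setminus\W_N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}
Fix a finite presentation of the abelian group $\g$, with generators $v_1,\dots,v_n$, and write each $[v_i,v_j]$ as an integer combination of the generators. Let $b_k(q)\in\{0,\dots,n\}$ be the codimension of $Z_k$ in $\fl=\g_q$; this is defined for every prime power $q$. For $p>c$, Theorem~\ref{thm:formula} reads
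\begin{equation}\label{eq:codim}
\mf(\GG_q)=f\sum_{k=0}^{n}\bigl(b_{k+1}(q)-b_k(q)\bigr)q^k .
\end{equation}
We claim that $\{q:b_k(q)\geq d\}\in\B$ for all $k\geq0$ and $d\geq1$.

The space $Z_k$ is the common kernel of the functionals $\lambda$ with $r(\lambda)<k$ and the functionals $\mu\circ\ad_{v_i}$ with $\mu\in\g_q^*$ and $1\leq i\leq n$. Hence $b_k(q)\geq d$ if and only if there exist $\lambda_1,\dots,\lambda_d,\mu_1,\dots,\mu_d\in\g_q^*$ such that
\begin{enumerate}
\item[(i)] $\lambda_1,\dots,\lambda_d$ are linearly independent, and
\item[(ii)] for each $t$, either $r(\lambda_t)<k$ or $\lambda_t=\mu_t\circ\ad_{v_i}$ for some $i$.
\end{enumerate}
The coordinates $\lambda(v_1),\dots,\lambda(v_n)$ identify $\g_q^*$ with the set of solutions in $\F_q^n$ of the relations of the presentation. The entries of the matrix $(\lambda([v_i,v_j]))_{i,j}$ are fixed integer linear forms in these coordinates. Its $i$th row is $\lambda\circ\ad_{v_i}$, and its rank is $2r(\lambda)$ because the $v_i$ span $\g_q$. After expressing ranks by minors, the whole condition on the $\lambda_t$ and $\mu_t$ becomes a Boolean combination of polynomial equations over $\Z$ that does not depend on $q$. It therefore describes the $\F_q$-points of a finite union of locally closed subschemes of $\mathbb A_\Z^{2dn}$, and the claim follows from Proposition~\ref{prop:points}.

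By the claim, the function $q\mapsto(b_0(q),\dots,b_{n+1}(q))$ has finitely many level sets, all in $\B$. Remove $\W_{c!}$ from each of them to obtain the sets $\mathscr Q_i$. On each $\mathscr Q_i$ the coefficients in \eqref{eq:codim} are fixed non-negative integers, and they define $g_i$.\qed

\subsection{Proof of Theorem~\ref{thm:primes}}
Let $\mathscr P_i$ be the set of primes in $\mathscr Q_i$. Intersection with the set of primes respects Boolean operations, and it sends $\W_h$ to $\V_h$ and finite sets to finite sets. So each $\mathscr P_i$ is a Frobenius set. Now take $f=1$ in Theorem~\ref{thm:uniform}.\qed

\subsection{Proof of Theorem~\ref{thm:powers}}
Let $\mathscr A_i:=\{f:p^f\in\mathscr Q_i\}$. We have $p^f\in\W_h$ exactly when $h$ modulo $p$ is zero or has an irreducible factor whose degree divides $f$. This condition is periodic in $f$. Hence each $\mathscr A_i$ is eventually periodic, and so has the required form. The formula is again that of Theorem~\ref{thm:uniform}.\qed

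\begin{remark}\label{rem:product}
In \cite[Theorem 1.1]{BMRS} the pairs $(p,f)$ with $p$ large are partitioned into products of a Frobenius set and an arithmetic progression. This also follows. For large $p$, the index $i$ with $p^f\in\mathscr Q_i$ is determined by finitely many conditions $p^f\in\W_h$ with $h$ non-constant. Each of them depends only on $f$ modulo $(\deg h)!$ and on the degrees of the irreducible factors of $h$ modulo $p$. These degrees form the longest partition $(d_1,\dots,d_u)$ of $\deg h$ for which $h$ modulo $p$ is a scalar times a product of monic polynomials of degrees $d_1,\dots,d_u$. For each partition, the primes admitting such a factorization form a Frobenius set, by Proposition~\ref{prop:points}. So for large $p$ the degrees are constant on each of finitely many Frobenius sets, as required.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ax67}
J. Ax, \emph{Solving diophantine problems modulo every prime}, Ann. of Math. (2) \textbf{85} (1967), 161--183.

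\bibitem{Ax68}
J. Ax, \emph{The elementary theory of finite fields}, Ann. of Math. (2) \textbf{88} (1968), 239--271.

\bibitem{BMRS}
M. Bardestani, K. Mallahi-Karai, D. Rumiantsau and H. Salmasian, \emph{Polynomiality of the faithful dimension for nilpotent groups over finite truncated valuation rings}, arXiv:2204.12412.

\bibitem{BMS16}
M. Bardestani, K. Mallahi-Karai and H. Salmasian, \emph{Minimal dimension of faithful representations for $p$-groups}, J. Group Theory \textbf{19} (2016); arXiv:1505.00626.

\bibitem{BMS19}
M. Bardestani, K. Mallahi-Karai and H. Salmasian, \emph{Kirillov's orbit method and polynomiality of the faithful dimension of $p$-groups}, Compos. Math. \textbf{155} (2019); arXiv:1712.02019.

\bibitem{BS}
M. Boyarchenko and M. Sabitova, \emph{The orbit method for profinite groups and a $p$-adic analogue of Brown's theorem}, Israel J. Math. \textbf{165} (2008), 67--91.

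\bibitem{vdD}
L. van den Dries, \emph{A remark on Ax's theorem on solvability modulo primes}, Math. Z. \textbf{208} (1991), 65--70.

\bibitem{EGA}
A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{28} (1966).

\bibitem{KM}
N. A. Karpenko and A. S. Merkurjev, \emph{Essential dimension of finite $p$-groups}, Invent. Math. \textbf{172} (2008), 491--508.

\bibitem{Khukhro}
E. I. Khukhro, \emph{$p$-automorphisms of finite $p$-groups}, London Math. Soc. Lecture Note Ser. 246, Cambridge University Press, 1998.

\bibitem{Kirillov}
A. A. Kirillov, \emph{Unitary representations of nilpotent Lie groups}, Uspekhi Mat. Nauk \textbf{17} (1962), no.~4, 57--110.

\bibitem{LW}
S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem{MR}
A. Meyer and Z. Reichstein, \emph{Some consequences of the Karpenko--Merkurjev theorem}, Doc. Math., Extra Volume (2010); arXiv:0811.2517.

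\bibitem{Poonen}
B. Poonen, \emph{Rational points on varieties}, Grad. Stud. Math. 186, American Mathematical Society, 2017.

\bibitem{SerreRep}
J.-P. Serre, \emph{Linear representations of finite groups}, Grad. Texts in Math. 42, Springer, 1977.

\bibitem{SerreNX}
J.-P. Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.

\end{thebibliography}

\end{document}
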